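\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathrm e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The maximal size of logarithmic exponential sums]{The maximal size of logarithmic exponential sums with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

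\begin{abstract}
Let $M(x,q)$ be the supremum of $|\sum_{n\leq x}f(n)\e(n\alpha)/n|$ over $1$-bounded multiplicative $f$ and $|\alpha-a/q|\leq1/(qx)$ with $(a,q)=1$. We prove that
\[
 M(x,q)=\log q+\kappa\log\frac{\log x}{\log q}+O(1),
 \qquad \kappa=\int_0^1|\log(1-\e(\theta))|\,\d\theta,
\]
for $3(\log x/\log\log x)^2\leq q\leq x$. For all $q\leq x$ we obtain
\[
 M(x,q)\leq\frac4{\sqrt6}\frac{\log x}{\sqrt q}+\Big(1+\frac\kappa2\Big)\log q+O(1),
\]
where both constants are optimal. This sharpens a theorem of Gou. Outside a sparse set of moduli we determine $M(x,q)$ to within $O(\log\log q)$ for every $x\geq q$, which locates the point where a conjecture of Granville and Lamzouri ceases to hold. The main new ingredient is an extremal inequality for the $L^1$ norm of $\sum f(n)\e(n\theta)/n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\U$ for the closed unit disc and $\e(t):=\exp(2\pi it)$. For a multiplicative function $f:\N\to\U$, put
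\[
 L_f(x,\alpha):=\sum_{n\leq x}\frac{f(n)}n\e(n\alpha).
\]
These sums control the size of character sums, as in the work of Montgomery and Vaughan \cite{MV77} and of Granville and Soundararajan \cite{GS}. They are estimated in terms of a rational approximation
\begin{equation}\label{eq:approx}
 |\alpha-a/q|\leq1/(qx),\qquad (a,q)=1,\qquad 1\leq q\leq x.
\end{equation}

The results of \cite{MV77} give $L_f(x,\alpha)\ll(\log x)/\sqrt{\phi(q)}+\log q$. Granville and Lamzouri \cite[(1.5), (1.6)]{GL} conjectured that $\phi(q)$ may be replaced by $q$, and that
\begin{equation}\label{eq:GL}
 |L_f(x,\alpha)|\leq\Big(\frac4{\sqrt6}+o(1)\Big)\frac{\log x}{\sqrt q}
\end{equation}
for $q\leq(\log x/\log\log x)^2$. The first conjecture and its unweighted analogue were proved independently by Robles \cite{Robles} and Gou \cite{Gou1,Gou2}. The sharpest earlier estimate that we know of is Gou's bound \cite[Theorem~1.1]{Gou1}
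\begin{equation}\label{eq:Gou}
 |L_f(x,\alpha)|\leq\Big(\frac4{\sqrt6}+o(1)\Big)\frac{\log x}{\sqrt q}+O(\log q),
\end{equation}
with $1$ in place of $4/\sqrt6$ for completely multiplicative $f$. It gives \eqref{eq:GL} for $q=o((\log x/\log\log x)^2)$. Gou also observed that \eqref{eq:GL} fails for $q\sim\theta(\log x/\log\log x)^2$ when $\theta>2/3$.

Once $q\gg(\log x/\log\log x)^2$, the bound \eqref{eq:Gou} gives only the order of magnitude. We study the exact size of
\[
 M(x,q):=\sup|L_f(x,\alpha)|,
\]
where the supremum is over multiplicative $f:\N\to\U$ and all $a,\alpha$ satisfying \eqref{eq:approx}. Let $c(q)$ be the product of the numbers $2/\sqrt p$ over those $p\in\{2,3\}$ with $p\Vert q$, so that $1\leq c(q)\leq4/\sqrt6$. For $2\leq q\leq x$ define
\[
 T:=c(q)\frac{\log x}{\sqrt q},\qquad
 u:=\log\frac{\log x}{\log q},\qquad
 W:=\log q+\kappa u,
\]
where, with the principal branch of the logarithm,
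\[
 \kappa:=\int_0^1|\log(1-\e(\theta))|\,\d\theta\approx1.108.
\]
The numerical value is given only for orientation.

\begin{thm}\label{thm:main}
Uniformly for $2\leq q\leq x$,
\begin{equation}\label{eq:main}
 \max\{T,W\}-O(1)\leq M(x,q)\leq\max\{T+\log q,\,W\}+O(1).
\end{equation}
In particular, if $3(\log x/\log\log x)^2\leq q\leq x$, then
\begin{equation}\label{eq:minor}
 M(x,q)=\log q+\kappa\log\frac{\log x}{\log q}+O(1).
\end{equation}
The same holds for the supremum over completely multiplicative $f$, with $c(q)$ replaced by $c^*(q)$, where $c^*(q)=2\sqrt2/3$ if $2\Vert q$ and $c^*(q)=1$ otherwise.
\end{thm}

This removes the $o(1)$ from \eqref{eq:Gou} and identifies the best constant in its second term.

\begin{cor}\label{cor:sum}
For every multiplicative $f:\N\to\U$, under \eqref{eq:approx},
\[
 |L_f(x,\alpha)|\leq\frac4{\sqrt6}\frac{\log x}{\sqrt q}+\Big(1+\frac\kappa2\Big)\log q+O(1).
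\]
For completely multiplicative $f$ one may replace $4/\sqrt6$ by $1$. In both classes, neither constant can be lowered, even if the other is raised.
\end{cor}

Theorem~\ref{thm:main} gives $M(x,q)\sim\max\{T,W\}$ except possibly when $q\asymp(\log x/\log\log x)^2$. In that window the answer depends on character sums. For $0<\delta<1/2$, call $q$ \emph{$\delta$-regular} if
\[
 L(s,\xi)\neq0\qquad(\Re s\geq1-\delta,\ |\Im s|\leq q)
\]
for every primitive character $\xi$ whose conductor is at least $q/(\log q)^4$ and divides $qr$ for some $r\leq(\log q)^3$.

\begin{thm}\label{thm:regular}
Fix $0<\delta<1/2$. If $q\geq2$ is $\delta$-regular, then for every $x\geq q$,
\begin{equation}\label{eq:regular}
 M(x,q)=\max\{T,W\}+O_\delta(\log\log3q),
\end{equation}
and likewise in the completely multiplicative case. All but $O_\delta(Q^{10\delta})$ of the integers $q\leq Q$ are $\delta$-regular.
\end{thm}

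Thus any fixed zero-free half-plane $\Re s\geq1-\delta$ for all Dirichlet $L$-functions gives \eqref{eq:regular} for every $q$. We also obtain the threshold for \eqref{eq:GL}.

\begin{cor}\label{cor:threshold}
Let $\theta_0:=8/(3(2+\kappa)^2)\approx0.276$. For each fixed $\theta>\theta_0$, the bound \eqref{eq:GL} fails when $q\sim\theta(\log x/\log\log x)^2$. For each fixed $\delta$, it holds for all $\delta$-regular $q\leq\theta_0(\log x/\log\log x)^2$.
\end{cor}

We do not prove \eqref{eq:regular} for irregular moduli, and the following example shows what that would involve. Let $q\geq5$ be prime and let $\chi$ be the Legendre symbol modulo $q$. Using $\e(n/q)=1+O(n/q)$ for $n\leq q$ and periodicity for $n>q$, we find
\[
 L_\chi(x,1/q)=\frac{\tau(\chi)}q\log x+L(1,\chi)+O(1),
\]
where the Gauss sum $\tau(\chi)$ is $\sqrt q$ or $i\sqrt q$. Choose $x$ so that $T=2\log q$. Then $W<T$ for large $q$, while $M(x,q)\geq(T^2+L(1,\chi)^2)^{1/2}-O(1)$. So even the relation $M(x,q)\sim\max\{T,W\}$, if valid for all $q$, implies $L(1,\chi)=o(\log q)$. This in turn implies Vinogradov's conjecture on the least quadratic non-residue: if $\chi(p)=1$ for all $p\leq q^\eta$, then
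\[
 L(1,\chi)+O(1)=\frac1q\sum_{n\leq q}(1*\chi)(n)\geq\frac1q\sum_{d\leq q^\eta}\Psi(q/d,q^\eta)\gg_\eta\log q,
\]
where $\Psi(t,y)$ counts the $y$-smooth integers up to $t$. For $q\equiv1\pmod4$ we get $M(x,q)\geq T+L(1,\chi)-O(1)$, and $L(1,\chi)\gg\log\log q$ for infinitely many such primes \cite{BCE}. Hence \eqref{eq:regular} cannot hold for all $q$ with an error of smaller order.

\subsection{Structure of the proof}

Call a prime large if it exceeds $q^{20}$. Following Gou \cite{Gou1}, we sort the integers by their number of large prime factors; Section~\ref{sec:reductions} prepares this with bounded errors. In Section~\ref{sec:two} we combine his two-prime Ramar\'e identity and his Gauss sum calculation with the principle that $f$ can be very close to only one character (compare \cite{GS,GHS,BG,GL}). The sum then has three parts:
\begin{enumerate}
\item the initial segment $n\leq q$, of size at most $\log q+1$;
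\item the integers with exactly one large prime factor;
\item the contribution of a single character, of size at most $T+O(1)$.
\end{enumerate}
Granville and Lamzouri \cite{GL} identified all three as sources of large values, and showed that the first two can be large together. We have to find how they compete.

For large $q$, the best choice of $f$ at the large primes makes the second part $u\|\Phi_f\|_1+O(1)$, where
\[
 \Phi_f(\theta):=\sum_{n\geq1}\frac{f(n)}n\e(n\theta)\in L^2[0,1].
\]
The constant function $1$ gives the norm $\kappa$. Changing it at small primes may increase the norm, but it reduces the first part. In Section~\ref{sec:extremal} we show that the gain in the norm is at most $1.97$ times the loss in the mean value of $f$. Since $\log q\geq(2-o(1))u$ whenever $W\geq T$, such a change never pays. This is carried out in Section~\ref{sec:one}.

Section~\ref{sec:close} treats the competition with the third part. If the squared distance from $f$ to the relevant character is $s\ll1$, then the second part is $O(1+\sqrt{su})$, while the third falls short of $T$ by $\gg sT$. This explains the maximum in \eqref{eq:main}. The theorems are deduced in Section~\ref{sec:completion}.

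\section{Preliminary reductions}\label{sec:reductions}

From now on $q\geq2$, $(a,q)=1$, and $f:\N\to\U$ is multiplicative. Implied constants are absolute unless indicated; some are ineffective, since we use the Siegel--Walfisz theorem. For the completely multiplicative case, read $c^*(q)$ for $c(q)$ throughout.

Replacing $\alpha$ by $a/q$ changes $L_f(x,\alpha)$ by at most $2\pi/q$, so we take $\alpha=a/q$. We need two estimates of Montgomery and Vaughan \cite[Theorem~1 and Corollary~1]{MV77}. For $t\geq q$,
\begin{equation}\label{eq:MV1}
 \sum_{n\leq t}f(n)\e(an/q)\ll\frac t{\log2t}+\frac t{\sqrt{\phi(q)}}+\sqrt{qt}\,\big(\log(2t/q)\big)^{3/2}.
\end{equation}
If $|\beta-b/N|\leq N^{-2}$, $(b,N)=1$ and $2\leq R\leq N\leq t/R$, then
\begin{equation}\label{eq:MV2}
 \sum_{n\leq t}f(n)\e(n\beta)\ll\frac t{\log t}+\frac{t(\log R)^{3/2}}{\sqrt R}.
\end{equation}
Partial summation in \eqref{eq:MV1} gives
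\begin{equation}\label{eq:short}
 L_f(X,a/q)=L_f(q,a/q)+O(1)\qquad(q\leq X\leq q^{80}).
\end{equation}
Now $|L_f(q,a/q)|\leq\log q+1$ and $L_1(q,1/q)=\log q+O(1)$. So if $x\leq q^{80}$, both $M(x,q)$ and $W$ equal $\log q+O(1)$, and $T\ll1$. In this case \eqref{eq:main} and \eqref{eq:regular} hold. We may therefore assume that $x$ is large and
\[
 x\geq y^4,\qquad\text{where } y:=q^{20}.
\]
Then $u>1$ and $\sum_{y<p\leq x}1/p=u+O(1)$.

Let $\cS$ be the set of positive integers with no prime factor $>y$, and $\cR$ the set of those with no prime factor $\leq y$. Put $\Pi:=\sum_{m\in\cS}1/m\asymp\log y$. The letter $k$ always denotes an element of $\cR$. For $(b,q)=1$ and $t\geq y$, the fundamental lemma of the sieve \cite[Chapter~6]{FI}, with level $\sqrt t$, gives
\[
 \#\{k\leq t:k\equiv b\ (\mathrm{mod}\ q)\}=\frac t{\phi(q)\Pi}\big(1+O(t^{-1/(4\log y)})\big).
\]
When $\log t\ll\log y$ this is just the sieve upper bound. For a function $G$ on $(\Z/q\Z)^\times$, write $\langle G\rangle$ for its average and $\|G\|:=\langle|G|^2\rangle^{1/2}$. It follows that
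\begin{align}
 \sum_{t/2<k\leq t}\frac{|G(k)|}k&\ll\frac{\|G\|}\Pi&&(t\geq y),\label{eq:sieve1}\\
 \sum_{1<k\leq X}\frac{G(k)}k&=\langle G\rangle\frac{\log X}\Pi+O(\|G\|)&&(X\geq1).\label{eq:sieve2}
\end{align}
If $|z_p|\leq2$, the Cauchy--Schwarz and Brun--Titchmarsh inequalities, applied separately to $p\leq\sqrt x$ and $p>\sqrt x$, give
\begin{equation}\label{eq:BT}
 \sum_{y<p\leq x}\frac{|z_pG(p)|}p\ll\|G\|\bigg(1+\Big(u\sum_{y<p\leq\sqrt x}\frac{|z_p|^2}p\Big)^{1/2}\bigg).
\end{equation}

For an interval $I$ define
\[
 F_I(b):=\sum_{m\in\cS\cap I}\frac{f(m)}m\e(bm/q),\qquad F:=F_{[1,\infty)}.
\]
Note that $|F|\leq\Pi$.

\begin{lem}\label{lem:square}
We have $\|F\|\ll1$. Moreover, for $Z\geq1$,
\begin{align}
 \sum_{b\bmod q}|F_{(Z,2Z]}(b)|^2&\ll(1+q/Z)Z^{-1/(2\log y)},\label{eq:block}\\
 \|F_{(Z,\infty)}\|&\ll\sqrt{\frac q{\phi(q)}}\Big(\frac1{\sqrt Z}+\frac{\log y}{\sqrt q}\Big)Z^{-1/(4\log y)}.\label{eq:tail}
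\end{align}
\end{lem}

\begin{proof}
Let $C(v)$ be the sum of $f(m)/m$ over $m\in\cS\cap(Z,2Z]$ with $m\equiv v\pmod q$. Then $|C(v)|\leq1/Z+1/q$. Also $\sum_v|C(v)|\ll Z^{-1/(2\log y)}$, because $\Psi(t,y)\ll t^{1-1/(2\log y)}$ by \cite[Theorem~III.5.1]{Ten}. The left side of \eqref{eq:block} equals $q\sum_v|C(v)|^2$, which proves \eqref{eq:block}. Summing norms over dyadic intervals gives \eqref{eq:tail}.

Now take $Z=q^{1/4}$, so that $\|F_{(Z,\infty)}\|\ll1$. A Ramanujan sum at $h\neq0$ has modulus at most $|h|$. Hence
\[
 \|F_{[1,Z]}\|^2\leq\frac{\pi^2}6+\frac1{\phi(q)}\sum_{m,n\leq Z}\frac{|m-n|}{mn}\ll1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:smooth}
For $X\geq q$ we have $F_{(X,\infty)}(a)\ll1$. In particular,
\[
 F(a)=L_f(q,a/q)+O(1),\qquad |F(a)|\leq\log q+O(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:short}, applied to $f\mathbf 1_{\cS}$, we may assume that $X\geq y^2$. As in \cite{MV77}, we use
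\[
 f(n)\log n=\sum_{pm=n}f(p)f(m)\log p+O\Big(\sum_{p^j\Vert n,\ j\geq2}\log p^j\Big).
\]
Multiply by $\e(an/q)/(n\log n)$ and sum over $n\in\cS$ with $n>X$. The error contributes $O(\Pi/\log y)$, so
\[
 F_{(X,\infty)}(a)=\sum_{p\leq y}\frac{f(p)\log p}p\sum_{\substack{m\in\cS\\m>X/p}}\frac{f(m)\e(apm/q)}{m\log(pm)}+O(1).
\]
Split the inner sum into blocks $(Z,2Z]$, with $Z$ a power of $2$. The one incomplete block contributes $O(1/\log y)$. In the others, replacing $\log(pm)$ by $\log(pZ)$ costs $O(\Pi/\log^2y)$ altogether. Both errors are $O(1)$ after summation over $p$. Thus
\[
 F_{(X,\infty)}(a)\ll1+\frac1{\log y}\sum_{Z\geq y}\ \sum_{b=1}^qA(b)|F_{(Z,2Z]}(ab)|,
 \qquad A(b):=\sum_{\substack{p\leq y\\p\equiv b\ (\mathrm{mod}\ q)}}\frac{\log p}p.
\]
Since $A(b)\ll(\log b)/b+(\log y)^2/q$, we have $\sum_bA(b)^2\ll1$. By \eqref{eq:block} the sum over $b$ is $O(Z^{-1/(4\log y)})$, and these bounds add up to $O(\log y)$.
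\end{proof}

\begin{lem}\label{lem:factor}
We have
\[
 L_f(x,a/q)=\sum_{k\leq x}\frac{f(k)}kF(ak)+O(1).
\]
\end{lem}

\begin{proof}
Writing $n=mk$ with $m\in\cS$ gives the identity with $F_{[1,x/k]}$ in place of $F$ and no error. The term $k=1$ is handled by Lemma~\ref{lem:smooth}. For $k>1$, let $Z$ be the power of $2$ with $Z\leq x/k<2Z$. Replacing $F_{[1,x/k]}$ by $F_{[1,Z]}$ removes only integers $n\in(x/2,x]$, at a total cost $O(1)$. By \eqref{eq:sieve1} and \eqref{eq:tail}, replacing $F_{[1,Z]}$ by $F$ then costs
\[
 \ll\frac1\Pi\sum_Z\|F_{(Z,\infty)}\|\ll\frac1\Pi\sqrt{\frac q{\phi(q)}}\Big(1+\frac{\log^2y}{\sqrt q}\Big)\ll1.\qedhere
\]
\end{proof}

The primes contribute to this sum the amount
\[
 P:=\sum_{y<p\leq x}\frac{f(p)}pF(ap),
\]
and $P\ll u$ by \eqref{eq:BT} and Lemma~\ref{lem:square}.

\section{Gauss sums and integers with several large prime factors}\label{sec:two}

For multiplicative $g:\N\to\U$, define the local mean
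\[
 \mu_p(g):=\Big(1-\frac1p\Big)\sum_{j\geq0}\frac{g(p^j)}{p^j}.
\]
Then
\begin{equation}\label{eq:variance}
 1-|\mu_p(g)|^2=\Big(1-\frac1p\Big)^2\sum_{i,j\geq0}\frac{1-\Re g(p^i)\overline{g(p^j)}}{p^{i+j}}.
\end{equation}
Keeping the terms with $ij=0$ and using $|1-z|^2\leq2(1-\Re z)$ on $\U$, we obtain
\begin{equation}\label{eq:local}
 |\mu_p(g)|\leq\exp\Big(-\frac18\sum_{j\geq1}\frac{|1-g(p^j)|^2}{p^j}\Big).
\end{equation}
We also need the following form of \cite[Lemma~4.3]{GS}:
\begin{equation}\label{eq:logmean}
 \max_{X\leq x}\bigg|\sum_{n\leq X}\frac{g(n)}n\bigg|\ll(\log x)\exp\Big(-\frac12\sum_{p\leq x}\frac{1-\Re g(p)}p\Big).
\end{equation}
Indeed, the sum equals $X^{-1}\sum_{n\leq X}(1*g)(n)+O(1)$. By \cite[Corollary~2.15]{MV07} and the inequality $|1+z|\leq(3+\Re z)/2$ on $\U$, this is $\ll\exp(\sum_{p\leq X}(1+\Re g(p))/(2p))$, which increases with $X$.

For $(b,q)=1$, expand
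\[
 F(ab)=\sum_{\chi\bmod q}E(\chi)\chi(b).
\]
By Lemma~\ref{lem:square}, $\sum_\chi|E(\chi)|^2\ll1$. Put $\tau(\chi,d):=\sum_{b\bmod q}\chi(b)\e(bd/q)$. Separating from each $m\in\cS$ its part $d\mid q^\infty$ composed of primes dividing $q$, we find
\[
 E(\chi)=\chi(a)\frac{D(\chi)\Pi}q\prod_{p\leq y,\ p\nmid q}\mu_p(f\chi),
 \qquad D(\chi):=\sum_{d\mid q^\infty}\frac{f(d)\tau(\overline\chi,d)}d.
\]
Thus
\begin{equation}\label{eq:rho}
 |E(\chi)|=\rho(\chi)\frac{c(q)\Pi}{\sqrt q},\qquad
 \rho(\chi):=\frac{|D(\chi)|}{c(q)\sqrt q}\prod_{p\leq y,\ p\nmid q}|\mu_p(f\chi)|.
\end{equation}
The next lemma shows that $\rho(\chi)\leq1$. It is the calculation of \cite[Lemma~4.2]{Gou1}, with the dependence on $q$ retained.

\begin{lem}\label{lem:gauss}
We have $|D(\chi)|\leq c(q)\sqrt q$, with equality for some $\chi$ and some choice of $f$ at the powers of the primes dividing $q$. If $\chi$ has conductor $\ell$, then $D(\chi)\ll\sqrt q\,(\ell/q)^{1/4}$.
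\end{lem}

\begin{proof}
Write $\chi=\prod_p\chi_p$, with $\chi_p$ a character modulo $p^e\Vert q$. By the Chinese remainder theorem, $|D(\chi)|=\prod_{p\mid q}D_p$, where
\[
 D_p=\bigg|\sum_{v\geq0}\frac{z_v\tau(\overline{\chi_p},p^v)}{p^v}\bigg|,\qquad
 z_v:=f(p^v)\prod_{p'\neq p}\chi_{p'}(p^v),
\]
and the Gauss sums are taken modulo $p^e$. If $\chi_p$ has conductor $p^j>1$, only $v=e-j$ contributes, and $D_p=|z_{e-j}|p^{j/2}$. If $\chi_p$ is principal, then
\[
 D_p=\bigg|-z_{e-1}+\Big(1-\frac1p\Big)\sum_{i\geq0}\frac{z_{e+i}}{p^i}\bigg|\leq2.
\]
Unless $p^e=2$ there is a primitive $\chi_p$, and it gives $D_p=p^{e/2}$. This is the maximum when $p^e\geq4$. When $p^e\in\{2,3\}$ the maximum is $2$, attained with $z_v=-1$ for all $v\geq1$.

If $f$ is completely multiplicative, then $z_v=z^v$ for some $z\in\U$. The principal character gives $D_p=|z^{e-1}(1-z)|/|1-z/p|$, whose maximum is $2p/(p+1)\leq\sqrt p$, attained at $z=-1$. So the largest value of $D_p$ is $4/3$ if $p^e=2$, and $p^{e/2}$ otherwise.

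Finally, $D_p\leq p^{e/2}p^{(j-e)/4}$ unless $j=0$ and $p^e<16$. This gives the last assertion.
\end{proof}

Define
\[
 R(\chi):=\sum_{k\leq x}\frac{f(k)\chi(k)}k,\qquad
 \mathbb D(\chi)^2:=\sum_{y<p\leq x}\frac{1-\Re f(p)\chi(p)}p,
\]
and let $\chi_1$ be any character modulo $q$ that minimizes $\mathbb D(\chi)$.

\begin{prop}\label{prop:structure}
We have
\[
 L_f(x,a/q)=F(a)+P+E(\chi_1)R(\chi_1)+O\big(1+T(\log x)^{-1/20}\big).
\]
\end{prop}

\begin{proof}
For $p>y$,
\[
 2-\Re f(p)(\chi(p)+\chi_1(p))\geq2-|\chi(p)+\chi_1(p)|\geq\tfrac12\big(1-\Re\chi\overline{\chi_1}(p)\big).
\]
Divide by $p$, sum over $\exp((\log x)^{1/5})<p\leq x$, and apply the Siegel--Walfisz theorem. By the choice of $\chi_1$ we get
\begin{equation}\label{eq:repulsion}
 \mathbb D(\chi)^2\geq\tfrac15\log\log x-O(1)\qquad(\chi\neq\chi_1,\ q\leq(\log x)^3).
\end{equation}

Suppose first that $q\leq(\log x)^{1/20}$. By Lemma~\ref{lem:factor}, $L_f(x,a/q)=\sum_\chi E(\chi)R(\chi)+O(1)$. By \eqref{eq:logmean}, \eqref{eq:repulsion} and Cauchy--Schwarz, the characters $\chi\neq\chi_1$ contribute
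\[
 \ll\sqrt q\,(\log x)^{9/10}\ll T(\log x)^{-1/20}.
\]
Both $F(a)$ and $P$ are $O(\log\log x)$, so they are absorbed by the error term.

Now let $q>(\log x)^{1/20}$, so that $y>\log x$. Put
\[
 G_1(k):=F(ak)-E(\chi_1)\chi_1(k)=\sum_{\chi\neq\chi_1}E(\chi)\chi(k).
\]
Then $|G_1|\leq2\Pi$, and by Lemma~\ref{lem:factor} we must estimate $\sum_{k\leq x}f(k)G_1(k)/k$. The terms with $k=1$ or $k$ prime give $F(a)+P+O(u\Pi/\sqrt q)$. By \eqref{eq:sieve2}, the $k$ that are not squarefree contribute $O((\log x)/y)=O(1)$, even in absolute value.

For the other $k$ we use the identity of \cite[Lemma~4.1]{Gou1}. Let $f_t(n):=f(n)t^{\omega(n)}$ for squarefree $n\in\cR$, and $f_t(n):=0$ otherwise. The weight
\[
 \sum_{\substack{p_1p_2n=k\\n\text{ squarefree}}}\int_0^1(1-t)t^{\omega(n)}\,\d t
 =\sum_{\substack{p_1p_2n=k\\n\text{ squarefree}}}\frac1{(\omega(n)+1)(\omega(n)+2)}
\]
equals $1$ for squarefree composite $k$, vanishes if $k$ is $1$ or a prime, and never exceeds $2$. The remaining terms therefore contribute
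\[
 \int_0^1(1-t)\sum_{\substack{p_1,p_2>y\\p_1p_2n\leq x}}\frac{f(p_1)f(p_2)f_t(n)}{p_1p_2n}G_1(p_1p_2n)\,\d t+O(1).
\]
Place $p_i$ in a dyadic interval $(Y_i,2Y_i]$ with $y\leq Y_i\leq x$, and replace the condition $p_1p_2n\leq x$ by $n\leq x/(4Y_1Y_2)$. This affects only $k\in(x/4,x]$, and costs $O(1)$ by \eqref{eq:sieve1}. By orthogonality and the Brun--Titchmarsh inequality,
\[
 \sum_{\chi\bmod q}\bigg|\sum_{Y<p\leq2Y}\frac{f(p)\chi(p)}p\bigg|^2\ll\frac1{\log^2Y},
\]
and the sum of $1/\log Y$ over our dyadic intervals is $O(u)$. Expanding $G_1$ and using \eqref{eq:rho} and Cauchy--Schwarz, we bound what is left by
\[
 \ll\frac{u^2\Pi}{\sqrt q}\max_{\chi\neq\chi_1}\ \max_{0\leq t\leq1}\ \max_{X\leq x}\bigg|\sum_{n\leq X}\frac{f_t(n)\chi(n)}n\bigg|.
\]
If $q>(\log x)^3$, this is trivially $O(1)$. Otherwise \eqref{eq:repulsion} gives
\[
 \sum_{y<p\leq x}\frac{1-\Re f_t(p)\chi(p)}p=(1-t)u+t\,\mathbb D(\chi)^2+O(1)\geq\tfrac15\log\log x-O(1).
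\]
So the maximum is $O((\log x)^{9/10})$ by \eqref{eq:logmean}, and the bound is $O(T(\log x)^{-1/20})$. In both cases the earlier error $u\Pi/\sqrt q$ is also acceptable.
\end{proof}

Let $g_1$ be the multiplicative function equal to $1$ on $\cS$ and to $f\chi_1$ on $\cR$. For the rest of the paper, put
\[
 \rho:=\rho(\chi_1),\qquad H:=\sum_{n\leq x}\frac1n,\qquad
 \mu:=\frac1H\sum_{n\leq x}\frac{g_1(n)}n,\qquad
 s:=\sum_{p\leq\sqrt x}\frac{|1-g_1(p)|^2}p.
\]
By \eqref{eq:sieve2},
\[
 \Pi R(\chi_1)-H\mu=\sum_{m\in\cS}\frac1m\sum_{x/m<k\leq x}\frac{g_1(k)}k
 \ll\sum_{m\in\cS}\frac1m\Big(1+\frac{\log m}\Pi\Big)\ll\log y.
\]
Together with \eqref{eq:rho} and \eqref{eq:logmean}, this gives
\begin{equation}\label{eq:mainterm}
 |E(\chi_1)R(\chi_1)|=\rho|\mu|T+O(1),\qquad |\mu|\leq1,\qquad \mu\ll\exp(-s/4).
\end{equation}

We shall also use Proposition~\ref{prop:structure} with another length and modulus. For all $r\geq2$, $(b,r)=1$ and $N\geq3$, it gives
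\begin{equation}\label{eq:crude}
 |L_f(N,b/r)|\leq\frac{c(r)}{\sqrt r}\log N+O\big(\log r+(\log N)^{19/20}\big),
\end{equation}
the case $N<r^{80}$ being trivial.

\section{An extremal inequality}\label{sec:extremal}

Put $\mathfrak S(f):=\prod_p|\mu_p(f)|\in[0,1]$. The point of the next proposition is that its constant is less than $2$.

\begin{prop}\label{prop:extremal}
For every multiplicative $f:\N\to\U$,
\[
 \|\Phi_f\|_1\leq\kappa+1.97\,(1-\mathfrak S(f)).
\]
\end{prop}

We shall linearize the norm at $\Phi_1(\theta)=-\log(1-\e(\theta))$. This requires the Fourier coefficients
\[
 \gamma_m:=\int_0^1\frac{\Phi_1(\theta)}{|\Phi_1(\theta)|}\e(-m\theta)\,\d\theta.
\]

\begin{lem}\label{lem:gamma}
We have $|\Phi_1|\geq\log2$ and $\kappa\geq17/16$. The numbers $\gamma_m$ with $m\geq1$ are positive, and $1/\gamma_1+2/\gamma_2\leq15$.
\end{lem}

\begin{proof}
On $\C\setminus[1,\infty)$, let
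\[
 \lambda(z):=-\frac{\log(1-z)}z=\int_0^1\frac{\d t}{1-tz}.
\]
For $|z|\leq1$ we have $\Re\lambda(z)\geq\int_0^1\d t/(1+t)=\log2$, which proves the first claim.

The function $\lambda$ is positive on $(-\infty,1)$, and $\Im\lambda(z)$ has the sign of $\Im z$. So the principal powers $\lambda^{\pm1/2}$ are analytic on $\C\setminus[1,\infty)$. Write
\[
 \lambda(z)^{1/2}=\sum_{n\geq0}a_nz^n,\qquad\lambda(z)^{-1/2}=1-\sum_{n\geq1}b_nz^n.
\]
The singularity of $\lambda$ at $1$ is logarithmic, and $|\lambda(z)|\asymp(\log|z|)/|z|$ at infinity. Moving the contour in Cauchy's formula onto the cut, we get for $n\geq1$
\[
 a_n=\frac1\pi\int_1^\infty\Im\big(\lambda(t+i0)^{1/2}\big)\frac{\d t}{t^{n+1}},\qquad
 b_n=-\frac1\pi\int_1^\infty\Im\big(\lambda(t+i0)^{-1/2}\big)\frac{\d t}{t^{n+1}}.
\]
Hence $a_1>a_2>\dots>0$ and $b_n>0$. Letting $z\uparrow1$ shows that $\sum b_n=1$. Squaring the first series gives
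\[
 a_0=1,\qquad a_1=\frac14,\qquad a_2=\frac{13}{96},\qquad a_3=\frac{35}{384},
\]
and $b_1=a_1$. By Parseval's identity, $\kappa=\sum a_n^2\geq17/16$.

With $z=\e(\theta)$ we have $\Phi_1/|\Phi_1|=z\,\lambda(z)^{1/2}\,\overline{\lambda(z)^{-1/2}}$. Therefore, for $m\geq1$,
\[
 \gamma_m=a_{m-1}-\sum_{n\geq1}b_na_{m-1+n}\geq a_{m-1}-\tfrac14a_m-\tfrac34a_{m+1}>0.
\]
In particular $\gamma_1\geq107/128$ and $\gamma_2\geq227/1536$, so $1/\gamma_1+2/\gamma_2<1.2+13.6<15$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
Write $\mathfrak S=\mathfrak S(f)$ and $\mu_p=\mu_p(f)$. Since
\[
 \|\Phi_f\|_1\leq\|\Phi_f\|_2\leq\frac\pi{\sqrt6}<\frac{17}{16}+1.97\cdot0.12,
\]
we may assume that $\mathfrak S\geq0.88$. Define
\[
 \sigma:=\frac6{\pi^2}\sum_{m\geq1}\frac{f(m)}{m^2}=\prod_p\sigma_p,\qquad
 \sigma_p:=\Big(1-\frac1{p^2}\Big)\sum_{j\geq0}\frac{f(p^j)}{p^{2j}}.
\]
Choose $|\zeta|=1$ with $\overline\zeta\sigma=|\sigma|$, and put $\epsilon_m:=1-\Re\overline\zeta f(m)\geq0$. For complex $z$ and $w\neq0$,
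\[
 |z|\leq\frac{|z|^2+|w|^2}{2|w|}=|w|+\Re\frac{(z-w)\overline w}{|w|}+\frac{|z-w|^2}{2|w|}.
\]
Take $z=\overline\zeta\Phi_f(\theta)$ and $w=\Phi_1(\theta)$, and integrate. By Lemma~\ref{lem:gamma}, Parseval's identity and $|\overline\zeta f(m)-1|^2\leq2\epsilon_m$,
\[
 \|\Phi_f\|_1\leq\kappa-\sum_{m\geq1}\frac{\gamma_m\epsilon_m}m+\frac1{\log2}\sum_{m\geq1}\frac{\epsilon_m}{m^2}.
\]
The last term equals $B(1-|\sigma|)$, where $B:=\pi^2/(6\log2)<2.374$.

Put $\beta:=1-\Re f(2)$. The triangle inequality for the points $(1,0)$, $(\zeta,0)$ and $(f(2),\sqrt{1-|f(2)|^2})$ of the unit sphere gives $\sqrt\beta\leq\sqrt{\epsilon_1}+\sqrt{\epsilon_2}$. By Cauchy--Schwarz and Lemma~\ref{lem:gamma}, $\gamma_1\epsilon_1+\gamma_2\epsilon_2/2\geq\beta/15$. Hence
\begin{equation}\label{eq:linearized}
 \|\Phi_f\|_1-\kappa\leq B\sum_p(1-|\sigma_p|)-\frac\beta{15}.
\end{equation}

It remains to compare $\sigma_p$ with $\mu_p$. The quantity $1-|\sigma_p|^2$ has the expansion \eqref{eq:variance}, with the term $(i,j)$ multiplied by $(1+1/p)^2p^{-i-j}$. All terms are non-negative, and the term $(0,0)$ vanishes.

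For $p\geq3$ and $i+j\geq1$ the multiplier is at most $16/27$. Hence $|\sigma_p|\geq|\mu_p|$ and $1-|\sigma_p|\leq\frac{16}{27}(1-|\mu_p|)$. Also
\[
 \sum_{p\geq3}(1-|\mu_p|)\leq\prod_{p\geq3}|\mu_p|^{-1}-1=\frac{|\mu_2|-\mathfrak S}{\mathfrak S}.
\]
Since $16B/(27\cdot0.88)<1.6$, we obtain
\begin{equation}\label{eq:odd}
 B\sum_{p\geq3}(1-|\sigma_p|)\leq1.6\,(|\mu_2|-\mathfrak S).
\end{equation}

For $p=2$, put $V:=1-|\mu_2|^2$. The multiplier is at most $9/16$ when $i+j\geq2$. It equals $9/8$ for the two terms with $i+j=1$, which contribute $\beta/4$ to $V$. Thus
\[
 1-|\sigma_2|^2\leq\tfrac9{16}V+\tfrac9{64}\beta.
\]
Moreover $\beta\leq3V$, because the terms $j=0,1$ below give
\[
 V=\sum_{j\geq0}\frac{1-|f(2^j)|^2+|f(2^j)-\mu_2|^2}{2^{j+1}}
 \geq\frac{1-|f(2)|^2}4+\frac{|1-f(2)|^2}6\geq\frac\beta3.
\]
In particular $1-|\sigma_2|^2\leq\frac{63}{64}V$, so $|\sigma_2|\geq|\mu_2|$ and
\[
 B(1-|\sigma_2|)-\frac\beta{15}\leq\frac B{1+|\mu_2|}\Big(\frac{9V}{16}+\frac{9\beta}{64}\Big)-\frac\beta{15}.
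\]
The right side increases with $\beta$. Putting $\beta=3V$ and using $|\mu_2|\geq0.88$, we get
\begin{equation}\label{eq:two}
 B(1-|\sigma_2|)-\frac\beta{15}\leq\Big(\frac{63B}{64}-\frac{1+|\mu_2|}5\Big)(1-|\mu_2|)\leq1.97\,(1-|\mu_2|).
\end{equation}
Inserting \eqref{eq:odd} and \eqref{eq:two} in \eqref{eq:linearized} proves the proposition.
\end{proof}

\section{The initial segment and the large primes}\label{sec:one}

\begin{prop}\label{prop:one}
If $q\geq(\log x)^{1.99}$, then $|F(a)|+|P|\leq W+O(1)$.
\end{prop}

We first treat the two terms separately.

\begin{lem}\label{lem:primes}
If $q\geq\log x$, then
\[
 \sum_{y<p\leq x}\frac{|F(ap)|}p=u\|\Phi_f\|_1+O(1).
\]
\end{lem}

\begin{proof}
Let $1\leq|h|\leq q^{1/10}$, so that $ha/q$ has reduced denominator $q'\in[q^{9/10},q]$. We claim that
\[
 \sum_{p\leq t}\e(hap/q)\log p\ll tq^{-1/4}\qquad(t\geq y).
\]
For $t\leq\exp(q^{1/20})$ this follows from Vinogradov's bound $(t/\sqrt{q'}+t^{4/5}+\sqrt{tq'})\log^4t$; see \cite[Chapter~25]{Dav}. For larger $t$ it follows from the Siegel--Walfisz theorem, whose main term has modulus at most $t/\phi(q')$. By partial summation,
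\begin{equation}\label{eq:equi}
 \sum_{y<p\leq x}\frac{\e(hap/q)}p\ll uq^{-1/4}.
\end{equation}

Let $Z=q^{1/40}$ and $K(\theta):=|\sum_{m\leq Z}f(m)\e(m\theta)/m|$. Since $u\leq\log q$, the bounds \eqref{eq:BT} and \eqref{eq:tail} let us replace $|F(ap)|$ by $K(ap/q)$ at a cost $O(1)$. The function $K$ has Lipschitz constant at most $2\pi Z$, so $\sum_hh^2|\widehat K(h)|^2\leq Z^2$. Hence
\[
 \sum_{h\neq0}|\widehat K(h)|\ll Z,\qquad\sum_{|h|>q^{1/10}}|\widehat K(h)|\ll Zq^{-1/20}.
\]
With \eqref{eq:equi} this gives
\[
 \sum_{y<p\leq x}\frac{K(ap/q)}p=(u+O(1))\widehat K(0)+O(uZq^{-1/20}).
\]
The lemma follows, since $\widehat K(0)=\|\Phi_f\|_1+O(Z^{-1/2})$.
\end{proof}

For the initial segment we pass to a small denominator, in the manner of \cite[Section~6]{GS}.

\begin{lem}\label{lem:initial}
Let $q$ be large. There are integers $b,r,N$ with $(b,r)=1$ and $1\leq r\leq(\log q)^3<N\leq q$ such that
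\[
 |L_f(q,a/q)-L_f(N,b/r)|\leq\min\{\log(q/N),\,O(\log\log q)\}+O(1).
\]
\end{lem}

\begin{proof}
Put $R=(\log q)^3$. Let $b/r$ be the last convergent of $a/q$ with $r\leq R$, and let $b'/N$ be the next one. Then $|a/q-b/r|\leq1/(rN)$, so $L_f(N,a/q)=L_f(N,b/r)+O(1)$. The terms $N<n\leq q$ trivially contribute at most $\log(q/N)$.

For the other bound, the terms $N<n\leq NR$ contribute at most $\log R$. For $NR\leq t\leq q$, we apply \eqref{eq:MV2} with the approximation $b'/N$ and get $\sum_{n\leq t}f(n)\e(an/q)\ll t/\log t$. So the terms $NR<n\leq q$ contribute $O(\log\log q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Put $\eta:=\max\{0,\|\Phi_f\|_1-\kappa\}$, so that $\eta<1/4$. We have $u\leq(\log q)/1.99$. By Lemmas~\ref{lem:smooth} and~\ref{lem:primes}, it suffices to prove that
\begin{equation}\label{eq:goal}
 |L_f(q,a/q)|\leq\Big(1-\frac\eta{1.99}\Big)\log q+O(1).
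\end{equation}
Take $b,r,N$ from Lemma~\ref{lem:initial}. If $r\geq3$, then $c(r)/\sqrt r\leq2/3$. So \eqref{eq:crude} gives $|L_f(q,a/q)|\leq(2/3+o(1))\log q$, which is enough.

Let $f^*:=f$ if $r=1$, and $f^*(n):=(-1)^{n+1}f(n)$ if $r=2$. Then $f^*$ is multiplicative, $\|\Phi_{f^*}\|_1=\|\Phi_f\|_1$, and $|L_f(N,b/r)|=|\sum_{n\leq N}f^*(n)/n|$. Put
\[
 w:=(\log q)^2,\qquad\Delta:=1-\prod_{p\leq w}|\mu_p(f^*)|.
\]
Changing $f^*$ to $1$ at all powers of primes $p>w$ moves $\Phi_{f^*}$ by $O(w^{-1/2})$ in $L^2$. Proposition~\ref{prop:extremal} therefore gives
\begin{equation}\label{eq:eta}
 \eta\leq1.97\Delta+O(1/\log q).
\end{equation}

Write $f^*=h*g$, where $g$ is multiplicative, equal to $1$ at powers of primes $p\leq w$ and to $f^*$ at the other prime powers. Then $h$ is supported on $w$-smooth integers, with $h(p^j)=f^*(p^j)-f^*(p^{j-1})$ for $p\leq w$, and $|\sum_dh(d)/d|=1-\Delta$. Replacing $N/d$ by $N$ in the convolution, we obtain
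\[
 \sum_{n\leq N}\frac{f^*(n)}n=\sum_{d\geq1}\frac{h(d)}d\sum_{n\leq N}\frac{g(n)}n+O\Big(\sum_{d\geq1}\frac{|h(d)|\log d}d\Big).
\]
Since $\sum_d|h(d)|/d\ll\log^2w$, the error is
\[
 \ll\log^2w\sum_{p\leq w,\ j\geq1}\frac{|1-f^*(p^j)|\log p^j}{p^j}
 \ll\log^3w\,\min\bigg\{1,\sum_{p\leq w,\ j\geq1}\frac{|1-f^*(p^j)|^2}{p^j}\bigg\}^{1/2}.
\]
By \eqref{eq:local} this is $O(\sqrt\Delta\log^3w)$, and so it is at most $(\Delta/200)\log q+O(1)$. Thus
\[
 |L_f(N,b/r)|\leq(1-\Delta)\log N+\frac\Delta{200}\log q+O(1).
\]
In Lemma~\ref{lem:initial}, use the first bound if $N\geq q^{199/200}$ and the second otherwise. In both cases
\[
 |L_f(q,a/q)|\leq(1-0.99\Delta)\log q+O(1).
\]
As $0.99\cdot1.99>1.97$, this and \eqref{eq:eta} prove \eqref{eq:goal}.
\end{proof}

\section{Functions close to a character}\label{sec:close}

We now describe the functions for which the sum exceeds both $T$ and $W$.

\begin{prop}\label{prop:close}
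There is an absolute constant $C$ with the following property. If $|L_f(x,a/q)|>\max\{T,W\}+C$, then $\rho\gg1$, $T\gg\log q$, and
\[
 |L_f(x,a/q)|\leq|F(a)|+\rho T+O(1).
\]
\end{prop}

The first lemma uses Elliott's dual form of the Tur\'an--Kubilius inequality \cite[Chapter~4]{Ell}, adapted to logarithmic weights.

\begin{lem}\label{lem:stability}
We have $|\mu|^2s\ll1-|\mu|^2$.
\end{lem}

\begin{proof}
Let $\mathbb E$ denote the average over $n\leq x$ with weights $1/(nH)$. Put $v:=g_1-\mu$ and $V:=1-|\mu|^2$, so that $\mathbb Ev=0$ and $\mathbb E|v|^2\leq V$. For $p\leq\sqrt x$, let $I_p$ be the indicator of $p\Vert n$, and put $\theta_p:=(1-1/p)/p$. For distinct $p,p'\leq\sqrt x$, inclusion--exclusion gives
\[
 H\,\mathbb EI_p=\theta_p\log\frac xp+O\Big(\frac1p\Big),\qquad
 H\,\mathbb EI_pI_{p'}=\theta_p\theta_{p'}\log\frac x{pp'}+O\Big(\frac1{pp'}\Big).
\]
So $\mathbb EI_p\asymp1/p$ and $\mathbb E(I_p-\theta_p)(I_{p'}-\theta_{p'})\ll1/(pp'H)$, since the logarithms cancel. It follows that $\mathbb E|\sum_pz_p(I_p-\theta_p)|^2\ll\sum_p|z_p|^2/p$ for all complex $z_p$. By duality,
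\begin{equation}\label{eq:dual}
 \sum_{p\leq\sqrt x}p\,|\mathbb EvI_p|^2\ll V.
\end{equation}
On the other hand, multiplicativity gives
\[
 \mathbb EvI_p=\mu(g_1(p)-1)\mathbb EI_p+\frac{g_1(p)}{pH}\sum_{m\leq x/p,\ p\nmid m}\frac{v(m)}m.
\]
As $\mathbb Ev=0$, the last sum is minus the sum over the other $m\leq x$. By Cauchy--Schwarz, the square of its modulus is $\ll H^2V((\log p)/H+1/p)$. Inserting this in \eqref{eq:dual}, we obtain
\[
 |\mu|^2s\ll V+V\sum_{p\leq\sqrt x}\frac1p\Big(\frac{\log p}H+\frac1p\Big)\ll V.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:near}
If $su\leq1$, then $L_f(x,a/q)=F(a)+E(\chi_1)R(\chi_1)+O(1)$.
\end{lem}

\begin{proof}
Put $G(b):=\overline{\chi_1}(b)F(ab)-E(\chi_1)$. Then $\langle G\rangle=0$, $\|G\|\ll1$ and $|G|\leq2\Pi$. Write $g_1=1*h$, so that $h$ is supported on $\cR$, $h(p)=g_1(p)-1$ and $|h(p^j)|\leq2$. By Lemma~\ref{lem:factor} and \eqref{eq:sieve2},
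\[
 L_f(x,a/q)-E(\chi_1)R(\chi_1)+O(1)=\sum_{d\leq x}\frac{h(d)}d\sum_{k\leq x/d}\frac{G(dk)}k
 =\sum_{d\leq x}\frac{h(d)}d\big(G(d)+O(1)\big).
\]
Using \eqref{eq:BT} for $j=1$ and the trivial bound for $j\geq2$, we have
\[
 \sum_{p^j\leq x,\ p>y}\frac{|h(p^j)|}{p^j}\big(1+|G(d'p^j)|\big)\ll1
\]
uniformly for $d'\in\cR$. In particular $\sum_{d\leq x}|h(d)|/d\ll1$. Writing each $d>1$ as $d'p^j$ with $p\nmid d'$, we also get $\sum_{1<d\leq x}|h(d)G(d)|/d\ll1$. Finally $G(1)=F(a)+O(1)$.
\end{proof}

\begin{lem}\label{lem:P}
If $q\geq(\log x)^{1.99}$, then $P\ll1+\sqrt{su}$.
\end{lem}

\begin{proof}
Consider the multiplicative function that agrees with $f$ on $\cS$ and with $\overline{\chi_1}$ on $\cR$. It has the same $F$ as $f$. Both Proposition~\ref{prop:structure} and Lemma~\ref{lem:near} apply to it with the character $\chi_1$, and both error terms are $O(1)$ in this range. Subtracting the two formulae gives
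\[
 \sum_{y<p\leq x}\frac{\overline{\chi_1}(p)}pF(ap)\ll1.
\]
Now apply \eqref{eq:BT} with $z_p=f(p)-\overline{\chi_1}(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Write $L=|L_f(x,a/q)|$. Suppose first that $q<(\log x)^{1.99}$. Then $T\gg(\log x)^{1/200}\gg\log q$. Proposition~\ref{prop:structure} and \eqref{eq:mainterm} give
\[
 T<L\leq\rho|\mu|T+O\big(\log\log x+T(\log x)^{-1/20}\big),
\]
so $1-\rho|\mu|\ll(\log x)^{-1/201}$. Thus $\rho\gg1$, and $s\ll(\log x)^{-1/201}$ by Lemma~\ref{lem:stability}. Lemma~\ref{lem:near} now gives the required bound.

Next let $q\geq(\log x)^{1.99}$, and put $J:=\rho|\mu|T$. Then
\begin{equation}\label{eq:three}
 L\leq|F(a)|+|P|+J+O(1).
\end{equation}
If $C$ is large enough, Proposition~\ref{prop:one} forces $J\geq1$. So $T\geq1$, and hence $\log q\asymp u\asymp\log\log x$. Since $L>T$, \eqref{eq:three} gives $T\leq J+O(u)$, that is,
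\begin{equation}\label{eq:ratio}
 \frac1{\rho|\mu|}\ll1+\frac uJ.
\end{equation}
In particular $|\mu|\gg1/u$. By \eqref{eq:mainterm} we have $s\ll\log u$, and so $P\ll\sqrt{u\log u}$ by Lemma~\ref{lem:P}. Since $L>\log q+\kappa u$ and $|F(a)|\leq\log q+O(1)$, it follows from \eqref{eq:three} that $J\gg u$.

Thus $T\gg\log q$, and \eqref{eq:ratio} improves to $\rho|\mu|\gg1$. Lemma~\ref{lem:stability} now gives $1-|\mu|\gg s$, so $\rho T-J\geq c_0su$ for an absolute $c_0>0$. By \eqref{eq:three} and Lemma~\ref{lem:P},
\[
 L\leq|F(a)|+\rho T-c_0su+O(1+\sqrt{su})\leq|F(a)|+\rho T+O(1).\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{eq:main} follows from Proposition~\ref{prop:close} and Lemma~\ref{lem:smooth}.

To prove that $M(x,q)\geq T-O(1)$, choose $\chi$, and $f$ at the primes dividing $q$, to give equality in Lemma~\ref{lem:gauss}. Put $f(n)=\overline\chi(n)$ for $(n,q)=1$. We may take $\chi_1=\chi$, and then $\rho=\mu=1$ and $s=0$. Choose $a$ with $|F(a)|\leq\|F\|\ll1$. Lemma~\ref{lem:near} and \eqref{eq:mainterm} give $|L_f(x,a/q)|=T+O(1)$.

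To prove that $M(x,q)\geq W-O(1)$, we may now assume that $W>T$. Since $x$ is large, this implies $q\geq(\log x)^{1.99}$. Take $a=1$, and let $f$ be completely multiplicative with $f(p)=1$ for $p\leq y$. This determines $F$. For $p>y$, choose $|f(p)|=1$ so that $f(p)F(p)=|F(p)|$. Lemmas~\ref{lem:smooth} and~\ref{lem:primes}, applied to the constant function $1$, give
\[
 F(1)=\log q+O(1),\qquad P=\kappa u+O(1).
\]
By Proposition~\ref{prop:structure},
\[
 L_f(x,1/q)=W+O(1+|\mu|T).
\]
This suffices if $T\leq1$. If $T>1$, then $T<W\ll u\asymp\log\log x$. Lemma~\ref{lem:P} forces $s\gg u$, and so $|\mu|T\ll u\exp(-s/4)\ll1$. This proves \eqref{eq:main} in both classes.

Finally, suppose that $q\geq3(\log x/\log\log x)^2$. If $q>(\log x)^3$, then $T\ll1$. Otherwise $u\sim\log\log x$ and $T\leq(4/\sqrt{18})\log\log x\leq\kappa u$. In both cases $T+\log q\leq W+O(1)$, which gives \eqref{eq:minor}.
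\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Theorem~\ref{thm:main} we need only the upper bound, and we may assume that $q$ is large in terms of $\delta$. Suppose that $|L_f(x,a/q)|>\max\{T,W\}+C$. By Proposition~\ref{prop:close} we have $\rho\gg1$, so $\chi_1$ has conductor $\gg q$ by Lemma~\ref{lem:gauss}. Put
\[
 s_0:=\sum_{p\leq y,\ p\nmid q}\frac{|1-f(p)\chi_1(p)|^2}p.
\]
By \eqref{eq:local}, $\rho\leq\exp(-s_0/8)$. Hence $s_0\ll1$, and Proposition~\ref{prop:close} gives, for an absolute $c_1>0$,
\begin{equation}\label{eq:loss}
 |L_f(x,a/q)|\leq T+|F(a)|-c_1s_0\log q+O(1).
\end{equation}

By Lemmas~\ref{lem:smooth} and~\ref{lem:initial}, $F(a)=L_f(N,b/r)+O(\log\log q)$ with $r\leq(\log q)^3$ and $N\leq q$. For any character $\psi$ modulo $r$, the conductor of $\overline{\chi_1}\psi$ divides $qr$ and is $\gg q/r$. Since $q$ is $\delta$-regular, the explicit formula \cite[Chapter~19]{Dav}, truncated at height $t$, gives
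\[
 \sum_{p\leq t}\overline{\chi_1}\psi(p)\log p\ll_\delta t^{1-\delta}\log^2q\qquad(2\leq t\leq q).
\]
Put $z:=(\log q)^{5/\delta}>r$. Then $\sum_{p\in I}\overline{\chi_1}\psi(p)/p\ll_\delta(\log q)^{-3}$ for every interval $I\subset(z,q]$.

Let $\chi'$ be the restriction of $\overline{\chi_1}$ to the integers with no prime factor $\leq z$. Summing first over the largest prime factor of $n$, we deduce that
\[
 \sum_{1<n\leq X}\frac{\chi'(n)\psi(n)}n\ll_\delta(\log q)^{-2}\qquad(X\leq q).
\]
For any integer $b'$, the function $\e(b'n/r)$ on $(\Z/r\Z)^\times$ is a combination of the characters $\psi$ whose coefficients have absolute values adding up to at most $\sqrt r$. Hence
\begin{equation}\label{eq:roughchar}
 L_{\chi'}(X,b'/r)\ll_\delta1\qquad(X\leq q,\ b'\in\Z).
\end{equation}

Write $f=f_0*h*\chi'$. Here $f_0$ is the restriction of $f$ to the integers composed of primes that are at most $z$ or divide $q$. The multiplicative function $h$ is supported on the other primes, where $h(p^j)=f(p^j)-\overline{\chi_1}(p)f(p^{j-1})$. By Mertens' theorem and Cauchy--Schwarz,
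\[
 \sum_{m\geq1}\frac{|f_0(m)|}m\ll\log z,\qquad
 \sum_{d\leq q}\frac{|h(d)|}d\ll\exp\big(2\sqrt{s_0\log\log q}\big).
\]
Together with \eqref{eq:roughchar}, this yields
\[
 F(a)\ll_\delta(\log\log q)\exp\big(2\sqrt{s_0\log\log q}\big).
\]
If $s_0\leq1/\log\log q$, then $F(a)\ll_\delta\log\log q$. Otherwise $|F(a)|\leq(\log q)^{o(1)}\leq c_1s_0\log q$. In both cases \eqref{eq:loss} proves \eqref{eq:regular}.

It remains to count the irregular moduli. Let $N(\sigma,Q,\xi)$ count the zeros of $L(\cdot,\xi)$ with real part at least $\sigma$ and imaginary part in $[-Q,Q]$. Montgomery's density theorem \cite[Theorem~12.2]{Mon} implies that
\[
 \sum_{\ell\leq Q_1}\ \sum_{\substack{\xi\bmod\ell\\\xi\text{ primitive}}}N(1-\delta,Q,\xi)\ll(Q_1^2Q)^{3\delta}(\log Q_1Q)^{14}.
\]
With $Q_1=Q(\log Q)^3$ this is $Q^{9\delta+o(1)}$. A character of conductor $\ell$ can make $q\leq Q$ irregular only if $qr=j\ell$ with $r\leq(\log Q)^3$ and $j\leq(\log Q)^7$. So there are $O_\delta(Q^{10\delta})$ irregular moduli up to $Q$.
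\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The case $q=1$ is trivial. For $q\geq2$, put $v=u-\frac12\log q$. Then $T=c(q)\exp(v)\log q\gg\exp(v)$, so $\kappa v\leq T+O(1)$. Hence $W\leq T+(1+\kappa/2)\log q+O(1)$, and the bound follows from \eqref{eq:main}.

The lower bound in \eqref{eq:main} with $q=6$, or with $q=5$ in the completely multiplicative case, shows that the first constant is optimal. For $q\asymp(\log x)^2$ we have $T\asymp1$ and $W\sim(1+\kappa/2)\log q$, so the second is optimal too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $q\sim\theta(\log x/\log\log x)^2$, then $W\sim(2+\kappa)\log\log x$, while the right side of \eqref{eq:GL} is $(4/\sqrt{6\theta}+o(1))\log\log x$. Since $4/\sqrt{6\theta_0}=2+\kappa$, the first assertion follows from \eqref{eq:main}. If $2\leq q\leq\theta_0(\log x/\log\log x)^2$, then
\[
 W-O(1)\leq(2+\kappa)\log\log x\leq\frac4{\sqrt6}\frac{\log x}{\sqrt q}
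\]
and $\log\log3q=o(\log\log x)$. The second assertion follows from Theorem~\ref{thm:regular}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} P.~T. Bateman, S.~Chowla and P.~Erd\H os, \emph{Remarks on the size of $L(1,\chi)$}, Publ. Math. Debrecen \textbf{1} (1950), 165--182.

\bibitem{BG} R.~de la Bret\`eche and A.~Granville, \emph{Exponential sums with multiplicative coefficients and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022), 6875--6901.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{Ell} P.~D.~T.~A. Elliott, \emph{Probabilistic Number Theory I}, Springer, 1979.

\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, American Mathematical Society, 2010.

\bibitem{Gou1} H.~Gou, \emph{Logarithmic exponential sums with multiplicative coefficients}, arXiv:2610.22081.

\bibitem{Gou2} H.~Gou, \emph{On exponential sums with multiplicative coefficients}, arXiv:2610.22345.

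\bibitem{GHS} A.~Granville, A.~J. Harper and K.~Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

\bibitem{GL} A.~Granville and Y.~Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, arXiv:2604.02306.

\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. \textbf{20} (2007), 357--384.

\bibitem{Mon} H.~L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{MV77} H.~L. Montgomery and R.~C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV07} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

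\bibitem{Robles} N.~Robles, \emph{A folklore conjecture on multiplicative exponential sums}, arXiv:2610.19464.

\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
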